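\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{GKK $\tau$-matrices are stable only up to order four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Holtz [Linear Algebra Appl. 291 (1999) 235--244] showed that a
matrix of order $44$ with positive principal minors, weak sign symmetry and
eigenvalue monotonicity (a GKK $\tau$-matrix) need not be positive stable.
Holtz and Schneider [Linear Algebra Appl. 345 (2002) 263--267] then asked
\begin{description}
\item{(A)} up to which order such matrices are stable,
\item{(B)} whether strict weak sign symmetry restores stability,
\item{(C)} up to which dispersal the minors must be sign-symmetric to force
stability.
\end{description}
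We prove that, for every $n\geq4$, the eigenvalues of the GKK $\tau$-matrices
of order $n$ fill exactly the sector $|\arg\lambda|<\pi-\pi/(n-2)$. The same
sector is obtained for GKK matrices, for nonsingular $\tau$-matrices, and for
strict GKK $\tau$-matrices. So the answer to (A) is four and the answer to (B)
is no. We also prove that the dispersal in (C) grows linearly with $n$, and that
sign symmetry up to a fixed dispersal excludes no nonreal eigenvalue.
\end{abstract}

\section{Definitions and notation}

We write $A(\alpha,\beta)$ for the part of a complex square matrix $A$ lying in
rows $\alpha$ and columns $\beta$, and $A[\alpha,\beta]$ for its determinant
when $\#\alpha=\#\beta$. We shorten $A(\alpha,\alpha)$, $A[\alpha,\alpha]$ and
$\alpha\cup\{i\}$ to $A(\alpha)$, $A[\alpha]$ and $\alpha i$, and put
$A[\emptyset]:=1$. A matrix is \emph{stable} if its spectrum $\sigma(A)$ lies in
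the open right half-plane.

A \emph{$P$-matrix} has all principal minors positive. The \emph{dispersal} of
a pair $(\alpha,\beta)$ of sets of equal size is $\#(\alpha\setminus\beta)$. We
call $A$ \emph{$d$-sign-symmetric} if
\begin{equation}\label{ss}
A[\alpha,\beta]\,A[\beta,\alpha]\geq0
\end{equation}
for all pairs of dispersal at most $d$. The $1$-sign-symmetric $P$-matrices are
the \emph{GKK} matrices. A GKK matrix is \emph{strict} if (\ref{ss}) is strict
for all pairs of dispersal $1$. By a theorem of Gantmacher and Krein~\cite{GK}
and Carlson~\cite{C1}, the GKK matrices are exactly the $P$-matrices with
\begin{equation}\label{HF}
A[\alpha]\,A[\beta]\geq A[\alpha\cup\beta]\,A[\alpha\cap\beta]
\qquad\forall\alpha,\beta.
\end{equation}
Carlson~\cite{C2} proved that a $P$-matrix satisfying (\ref{ss}) for all pairs
is stable. He conjectured the same for GKK matrices and verified it up to
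order~$4$.

Let $l(A)$ be the least real eigenvalue of $A$, or $\infty$ if there is none.
If $l(A(\alpha))\leq l(A(\beta))<\infty$ for all
$\emptyset\neq\beta\subseteq\alpha$, then $A$ is an \emph{$\omega$-matrix}. An
$\omega$-matrix with $l(A)\geq0$ is a \emph{$\tau$-matrix}. Engel and
Schneider~\cite{ES} proved that every $\tau$-matrix satisfies
\begin{equation}\label{ES}
0\leq A[\alpha\cup\beta]\leq A[\alpha]\,A[\beta]
\qquad\text{if }\alpha\cap\beta=\emptyset,
\end{equation}
and raised the question of stability for nonsingular $\tau$-matrices.
Varga~\cite{V} proposed, for order $n$, the stronger bound
\begin{equation}\label{Varga}
|\arg(\lambda-l(A))|\leq\frac\pi2-\frac\pi n\qquad\forall\lambda\in\sigma(A),
\end{equation}
which holds for $n\leq3$~\cite{HB}. Hershkowitz~\cite{H} conjectured stability
for matrices that are both GKK and $\tau$.

Holtz~\cite{Ho} refuted all these conjectures with Toeplitz Hessenberg matrices
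of even order at least $44$. Her thesis~\cite{Ho2} reports numerical evidence of
instability in order $28$. Holtz and Schneider~\cite{HS} asked whether strict
GKK $\tau$-matrices are stable (Problem~1a), and up to which order stability and
(\ref{Varga}) hold (Problem~3). Kellogg's theorem~\cite{K} confines the spectrum
of any $P$-matrix to $|\arg\lambda|<\pi-\pi/n$. The exact region for the present
classes turns out to be
$$W_n:=\Bigl\{\lambda\in\C\setminus\{0\}:\ |\arg\lambda|<\pi-\frac{\pi}{n-2}\Bigr\}.$$

\begin{theorem}\label{main}
Let $n\geq4$.
\begin{itemize}
\item[(a)] If $A$ is a GKK matrix of order $n$, then $\sigma(A)\subset W_n$.
\item[(b)] If $A$ is an $\omega$-matrix of order $n$, then
$\lambda-l(A)\in W_n\cup\{0\}$ for all $\lambda\in\sigma(A)$. In particular,
$\sigma(A)\subset W_n$ if $A$ is a nonsingular $\tau$-matrix.
\item[(c)] Every point of $W_n$ is an eigenvalue of a real strict GKK
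$\tau$-matrix of order $n$.
\end{itemize}
\end{theorem}

Thus each of the three stability conjectures is true in order $n$ if and only if
$n\leq4$, even when restricted to strict GKK $\tau$-matrices. (Orders below $4$
reduce to order $4$ by adjoining an identity block.) Since
$|\arg(\lambda-l)|\geq|\arg\lambda|$ for nonreal $\lambda$ and $l\geq0$, the
angle in (b) is optimal, and (\ref{Varga}) fails for every $n\geq4$.

The case $n=4$ of (\ref{Varga}) is quoted in \cite{Ho,HS} as a theorem of
Mehrmann~\cite{M}. As quoted, it is contradicted by the explicit matrix in the
closing Remark. We have not consulted~\cite{M} and do not use it. The stability
of nonsingular $\tau$-matrices of order $4$, which is credited to that paper,
is true and follows again from (b).

Problem~2 of~\cite{HS} asks for the least $d=d(n)$ such that all
$d$-sign-symmetric $P$-matrices of order $n$ are stable, and whether it depends
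on $n$. No dispersal exceeds $n/2$, so $d(n)\leq n/2$ by Carlson's theorem.

\begin{theorem}\label{disp}
Let $d\geq1$.
\begin{itemize}
\item[(a)] In every order $n>160d$ there is an unstable $d$-sign-symmetric GKK
$\tau$-matrix. Hence $n/160\leq d(n)\leq n/2$ for $n\geq5$.
\item[(b)] Every point of $\C\setminus(-\infty,0]$ is an eigenvalue of some
real $d$-sign-symmetric $P$-matrix.
\end{itemize}
\end{theorem}

This settles the order of growth of $d(n)$. Its exact value remains open.

Throughout, $e$ is a column of ones and $J$ is a matrix of ones, of whatever
size fits. Since $J$ has rank one, every minor of $M+sJ$ is affine in $s$. We set
$$\varphi_M(x):=\frac{\det(M+J+xI)}{\det(M+xI)}=1+e^T(M+xI)^{-1}e,$$
with $\varphi_M:=1$ for an empty matrix. We use standard facts on
$M$-matrices~\cite{BP}, and Sylvester's identity
\begin{equation}\label{Syl}
A[\gamma i,\gamma j]\,A[\gamma j,\gamma i]
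=A[\gamma i]\,A[\gamma j]-A[\gamma]\,A[\gamma ij],
\qquad i\neq j,\quad i,j\notin\gamma.
\end{equation}

\section{Counterexample}\label{cex}

Given $c>0$ and real square matrices $M_1,\ldots,M_k$, let
$$A=A(c;M_1,\ldots,M_k):=\begin{pmatrix}c&ce^T\\ e&T\end{pmatrix},\qquad
T:=\begin{pmatrix}M_1+J&J&\cdots&J\\ 0&M_2+J&\cdots&J\\
\vdots&\vdots&\ddots&\vdots\\ 0&0&\cdots&M_k+J\end{pmatrix}.$$
The first row and column of $A$ carry the index $0$, and $\alpha_i$ denotes the
part of an index set $\alpha$ in the $i$th block. The Schur complement of the
corner entry is $S:=T-J$. It is block \emph{lower} triangular with diagonal
blocks $M_i$. Splitting the first row of $A+xI$ gives
\begin{equation}\label{char}
\det(A+xI)=x\det(T+xI)+c\det(S+xI)
=\Bigl(c+x\prod_i\varphi_{M_i}(x)\Bigr)\prod_i\det(M_i+xI).
\end{equation}
This is the characteristic equation of a feedback loop. As in the root locus
method of control theory, we shall find eigenvalues by following the argument of
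$x\prod_i\varphi_{M_i}(x)$. The formula also applies to each $A(\alpha0)$, with
$M_i(\alpha_i)$ in place of $M_i$.

\begin{lemma}\label{tau}
Suppose each $M_i$ is a nonsingular $M$-matrix and each $M_i+J$ is an
$\omega$-matrix. Then $A$ is a $\tau$-matrix and a $P$-matrix. Moreover,
$l(A(\alpha0))$ is a simple eigenvalue of $A(\alpha0)$, and it is strictly
smaller than $l(A(\beta))$ for each nonempty proper subset $\beta$ of $\alpha0$.
\end{lemma}

\begin{proof}
Let $0\notin\alpha$ and $\mu(\alpha):=\min_i l(M_i(\alpha_i))$, where empty
blocks contribute $\infty$. Then $\mu(\alpha)$ is positive and does not increase
with $\alpha$. Write $M_i=\rho I-Q_i$ with $Q_i\geq0$ entrywise. For
$\lambda<l(M_i(\alpha_i))$,
$$\varphi_{M_i(\alpha_i)}(-\lambda)
=1+\sum_{j\geq0}\frac{e^TQ_i(\alpha_i)^je}{(\rho-\lambda)^{j+1}}.$$
This expression increases strictly with $\alpha_i$. For $\alpha_i\neq\emptyset$
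it also increases with $\lambda$. It then tends to $\infty$ as
$\lambda\uparrow l(M_i(\alpha_i))$, because the $j$th numerator is at least the
$j$th power of the spectral radius of $Q_i(\alpha_i)$.

In particular, $l(A(\alpha))\geq\mu(\alpha)$. For nonempty $\alpha$, the number
$l(A(\alpha))=\min_i l((M_i+J)(\alpha_i))$ is finite and does not increase with
$\alpha$, by hypothesis.

Next put $F_\alpha(\lambda):=\lambda\prod_i\varphi_{M_i(\alpha_i)}(-\lambda)$.
This function is nonpositive for $\lambda\leq0$. On $[0,\mu(\alpha))$ it rises
from $0$ to $\infty$ with positive derivative. By (\ref{char}), $l(A(\alpha0))$
is the unique root of $F_\alpha(\lambda)=c$ in $(0,\mu(\alpha))$, and it is
simple. This root decreases strictly as $\alpha$ grows. It is also smaller than
$\mu(\beta)\leq l(A(\beta))$ for $\emptyset\neq\beta\subseteq\alpha$. Finally,
no principal submatrix of the real matrix $A$ has a real eigenvalue $\leq0$, so
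$A$ is a $P$-matrix.
\end{proof}

Now let $k=n-1$, and let every $M_i$ be the $1\times1$ matrix $(t)$ with $t>0$.
Call the resulting matrix $A_{n,c,t}$. It is a $\tau$-matrix by
Lemma~\ref{tau}. Its principal minors are
$$A_{n,c,t}[\alpha]=(1+t)^{\#\alpha},\qquad
A_{n,c,t}[\alpha0]=c\,t^{\#\alpha}\qquad(0\notin\alpha).$$
So the right side of (\ref{Syl}) is $0$ if $i,j\neq0$, and is
$c\,(t(1+t))^{\#\gamma}>0$ if $j=0$. Hence $A_{n,c,t}$ is GKK.

We turn to its spectrum. By (\ref{char}), a nonreal number $-x$ is an eigenvalue
of $A_{n,c,t}$ exactly when
\begin{equation}\label{loop}
x\Bigl(\frac{x+1+t}{x+t}\Bigr)^{n-1}=-c.
\end{equation}
Fix $\theta$ with $\pi/(n-2)<\theta<\pi$, and put $x=re^{i\theta}$ and $t=r^2$.
A continuous argument of the left side of (\ref{loop}) is
$$\chi(r):=\theta-(n-1)\bigl(\arg(x+t)-\arg(x+1+t)\bigr).$$
It tends to $-(n-2)\theta<-\pi$ as $r\to0$, and to $\theta$ as $r\to\infty$.
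Choose $0<r_1<r_2$ with
\begin{equation}\label{cross}
\chi(r_1)<-\pi<\chi(r_2).
\end{equation}
At some intermediate $r$ we have $\chi(r)=-\pi$, and then (\ref{loop}) holds
for some $c>0$. This gives a GKK $\tau$-matrix of order $n$ with an eigenvalue
of argument $\theta-\pi$.

To make the example strict, let $T_\varepsilon$ be the matrix $T$ with
$\varepsilon^{i-j}$ inserted in each position $(i,j)$, $i>j$. Put
$$A^\varepsilon:=\begin{pmatrix}c&ce^T\\(1+\varepsilon)e&T_\varepsilon\end{pmatrix},
\qquad S_\varepsilon:=T_\varepsilon-(1+\varepsilon)J.$$
We claim that $A^\varepsilon$ is a strict GKK $\tau$-matrix for all small
$\varepsilon>0$, uniformly for $(c,t)$ in a compact subset of $(0,\infty)^2$.
It is a $P$-matrix by continuity, and hence so is its Schur complement
$S_\varepsilon$. There are three kinds of products (\ref{Syl}).
\begin{itemize}
\item If $i=0$ or $j=0$, the product is already positive at $\varepsilon=0$.
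\item If $0\in\gamma$, the product is $c^2$ times a product of the same kind for
$S_\varepsilon$. All off-diagonal entries of $S_\varepsilon$ are negative, so it
is an $M$-matrix and its principal submatrices have nonnegative inverses. Hence
all off-diagonal entries of its Schur complements are negative, and the product
is positive.
\item If $0\notin\gamma ij$, the product belongs to $T_\varepsilon$. Conjugation
by $\diag(\varepsilon^{1/2},\varepsilon^{2/2},\ldots,\varepsilon^{(n-1)/2})$
makes $T_\varepsilon$ symmetric. So the product is positive as soon as one of
its factors is nonzero. Let $i<j$, and let $\gamma'$ consist of the elements of
$\gamma$ between $i$ and $j$. Since $T$ is upper triangular,
$$\pm\frac{T[\gamma i,\gamma j]}{T[\gamma]}=1-e^TT(\gamma')^{-1}e
=\frac{S[\gamma']}{T[\gamma']}=\Bigl(\frac t{1+t}\Bigr)^{\#\gamma'}\neq0.$$
So $T_\varepsilon[\gamma i,\gamma j]\neq0$ for small $\varepsilon$.
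\end{itemize}
For index sets avoiding $0$, eigenvalue monotonicity follows from Cauchy
interlacing, applied to the symmetrized $T_\varepsilon$. All other required
inequalities are strict at $\varepsilon=0$ by Lemma~\ref{tau}. They persist
because each $l(A^\varepsilon(\alpha))$ is continuous in $(c,t,\varepsilon)$ at
$\varepsilon=0$. Indeed, if $0\notin\alpha$, the whole spectrum is real. If
$0\in\alpha$, use that a simple real eigenvalue stays real under a small real
perturbation, while nonreal eigenvalues stay nonreal. This proves the claim.

For $A^\varepsilon$, the left side of (\ref{loop}) is replaced by
$x\det(T_\varepsilon+xI)/\det(S_\varepsilon+xI)$. With $x=re^{i\theta}$ and
$t=r^2$, this converges uniformly on $[r_1,r_2]$ to the former, nowhere
vanishing, left side. By (\ref{cross}), for small $\varepsilon$ it takes a
negative value $-c$ somewhere on $[r_1,r_2]$, and the resulting pairs $(c,t)$
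stay in a compact set. So some real strict GKK $\tau$-matrix of order $n$ has
eigenvalues of arguments $\pm(\pi-\theta)$. It also has a positive eigenvalue.
Multiplying by positive scalars, we obtain Theorem~\ref{main}(c).

\section{Location of the eigenvalues}

We prove parts (a) and (b) of Theorem~\ref{main} together. Let $B:=A$ in
case~(a). In case (b) let $B:=A-l(A)I$, which is a singular $\tau$-matrix.
Suppose that $B$ has an eigenvalue $\lambda\neq0$ outside $W_n$.

The polynomial $\det(I+zB)=\sum_jE_jz^j$ has nonnegative coefficients, since
$E_j$ is the sum of the principal minors of order $j$. It vanishes at
$-1/\lambda$ and at the conjugate point. So, with $b_j:=E_j|\lambda|^{-j}$,
\begin{equation}\label{zero}
\sum_{j=0}^nb_je^{ij\theta}=0,\qquad b_0=1,\qquad\text{for some }\
0<\theta\leq\frac\pi{n-2}.
\end{equation}
Summing $B[\{i\}]B[\alpha]\geq B[\alpha i]$, which holds by (\ref{HF}) or
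(\ref{ES}), over all $\#\alpha=j$ and $i\notin\alpha$ gives
\begin{equation}\label{F1}
b_1b_j\geq(j+1)b_{j+1},\qquad j=1,\ldots,n-1.
\end{equation}

As in Kellogg's theorem~\cite{K}, we take imaginary parts. Since
$\theta\leq\pi/2$ and $(n-2)\theta\leq\pi$,
$$\sin j\theta\geq\sin\theta\ \ (1\leq j\leq n-3),\quad
\sin(n-2)\theta\geq0,\quad\sin(n-1)\theta\geq-\sin\theta,\quad
\sin n\theta\geq-2\sin\theta.$$
The imaginary parts of (\ref{zero}) and of $e^{-i\theta}$ times (\ref{zero})
therefore give, respectively,
\begin{equation}\label{Im}
b_1\leq b_{n-1}+2b_n,\qquad\max\{b_2,b_{n-2}\}\leq1+b_n.
\end{equation}

In case (b) we have $b_n=0$. Then (\ref{F1}) and (\ref{Im}) give
$(n-1)b_{n-1}\leq b_1b_{n-2}\leq b_1\leq b_{n-1}$, so $b_1=0$. By (\ref{F1}),
$b_j=0$ for all $j\geq1$. This contradicts (\ref{zero}).

In case (a) all $b_j$ are positive. The principal minors of $B^{-1}$ are the
complementary ones of $B$ divided by $\det B$, so $B^{-1}$ is GKK by (\ref{HF}).
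Passing from $(B,\lambda)$ to $(B^{-1},1/\lambda)$ replaces $b_j$ by
$b_{n-j}/b_n$. So we may assume $b_n\leq1$. Also, (\ref{F1}) for $B^{-1}$ with
$j=n-2$ reads
$$b_2b_{n-1}\geq(n-1)b_1b_n.$$
Multiply this by $b_1b_{n-2}\geq(n-1)b_{n-1}$ and use (\ref{Im}). We get
$$(1+b_n)^2\geq b_2b_{n-2}\geq(n-1)^2b_n\geq9b_n,$$
so $b_n<1/6$. Then $3b_{n-1}\leq b_1b_{n-2}<\frac76b_1$, so $b_{n-1}<b_1/2$.
The first inequality in (\ref{Im}) now gives $b_1<4b_n$, and hence
$b_{n-1}<2b_n$. But then
$$nb_n\leq b_1b_{n-1}<8b_n^2<\tfrac43b_n,$$
which is impossible. This completes the proof of Theorem~\ref{main}.

\section{Dispersal}

We now use the construction of Section~\ref{cex} with one or two large blocks.
Fix $d\geq1$. For $\#\beta=\#\alpha+1$, let $R_M[\alpha,\beta]$ be the
determinant of $M(\alpha,\beta)$ with the row $e^T$ placed on top. It does not
change when a multiple of $J$ is added to $M$. Call a real $P$-matrix $M$
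\emph{admissible} if, whenever $\#(\beta\setminus\alpha)\leq d$,
\begin{align}
(M+sJ)[\alpha,\beta]\,(M+s'J)[\beta,\alpha]&\geq0\quad\forall s,s'\in[0,1]
&&\text{if }\#\beta=\#\alpha,\label{ad1}\\
R_M[\alpha,\beta]\,R_{M^T}[\alpha,\beta]&\geq0
&&\text{if }\#\beta=\#\alpha+1.\label{ad2}
\end{align}
The minors of $G:=A(1;M)$ are
\begin{equation}\label{G}
\begin{aligned}
G[\alpha,\beta]&=(M+J)[\alpha,\beta],&G[\alpha0,\beta0]&=M[\alpha,\beta],\\
G[\alpha0,\beta]&=R_M[\alpha,\beta],&G[\beta,\alpha0]&=R_{M^T}[\alpha,\beta].
\end{aligned}
\end{equation}
So $G$ is $d$-sign-symmetric if $M$ is admissible. Moreover, (\ref{Syl}) for $G$
with $j=0$ shows that $(M+J)[\gamma]/M[\gamma]$ does not decrease as $\gamma$
grows. Hence $(M+J)[\gamma]\geq M[\gamma]$, and $G$ is a $P$-matrix.

The key point is that the factor $d$ in the next lemma does not depend on the
number of blocks.

\begin{lemma}\label{sum}
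If $N$ is admissible, then so is $M:=\diag(dN,\ldots,dN)$, with any number $m$
of blocks. Moreover, $\varphi_M(dx)=1+\frac md(\varphi_N(x)-1)$.
\end{lemma}

\begin{proof}
The formula is immediate, and $M$ is a $P$-matrix. Let $(\alpha,\beta)$ have
dispersal at most $d$, and let $\alpha_j,\beta_j$ be its parts in the blocks of
$M$.

Suppose first that $\#\alpha_j=\#\beta_j$ for all $j$. Write
$(dN+sJ)[\alpha_j,\beta_j]=x_j+sy_j$. Then
$$(M+sJ)[\alpha,\beta]=\prod_jx_j+s\sum_jy_j\prod_{i\neq j}x_i.$$
The set $\Delta:=\{j:\alpha_j\neq\beta_j\}$ has at most $d$ elements. For
$j\notin\Delta$ we have $x_j>0$ and $y_j\geq0$. Up to the positive factor
$\prod_{j\notin\Delta}x_j$, the right side equals
$$\Bigl(1-\frac{s\,\#\Delta}d+s\sum_{j\notin\Delta}\frac{y_j}{x_j}\Bigr)
\prod_{j\in\Delta}x_j
+\frac sd\sum_{j\in\Delta}(x_j+dy_j)\prod_{i\in\Delta\setminus\{j\}}x_i.$$
For $s\in[0,1]$ this is a nonnegative combination of products over $j\in\Delta$
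whose $j$th factor is a positive multiple of $N[\alpha_j,\beta_j]$ or of
$(N+J)[\alpha_j,\beta_j]$. The same holds for the pair $(\beta,\alpha)$. So
(\ref{ad1}) for $M$ follows from (\ref{ad1}) for $N$.

In the remaining case $M[\alpha,\beta]=0$, and $(M+sJ)[\alpha,\beta]$ is $s$
times the sum of the cofactors of $M(\alpha,\beta)$. That sum vanishes unless
one block $j$ has one extra column, one block $i$ has one extra row, and all
other blocks are square. Then
$$(M+sJ)[\alpha,\beta]=\pm s\,R_{dN}[\alpha_j,\beta_j]\,R_{dN^T}[\beta_i,\alpha_i]
\prod_{h\neq i,j}(dN)[\alpha_h,\beta_h],$$
with a sign depending only on $\alpha$ and $\beta$. The minor
$(M+s'J)[\beta,\alpha]=(M^T+s'J)[\alpha,\beta]$ is the same expression with
$s'$ and $N^T$ in place of $s$ and $N$. Multiplying corresponding factors gives
(\ref{ad1}).

Similarly, $R_M[\alpha,\beta]$ vanishes unless one block $j$ has one extra
column and the others are square. It then equals
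$\pm R_{dN}[\alpha_j,\beta_j]\prod_{h\neq j}(dN)[\alpha_h,\beta_h]$, and
(\ref{ad2}) follows in the same way.
\end{proof}

\begin{lemma}\label{two}
If $M$ is admissible, then $A=A(c;M,M)$ is a $d$-sign-symmetric $P$-matrix.
Moreover, its matrices $T$ and $S$ satisfy $T[\alpha,\beta]\,S[\beta,\alpha]\leq0$
for all pairs of dispersal at most $d$ with $\#\alpha_1>\#\beta_1$.
\end{lemma}

\begin{proof}
The principal minors of $A$ are positive, being products of those of $M+J$, or
of $c$ and those of $M$. Neither a positive row scaling nor a simultaneous
permutation of rows and columns affects (\ref{ss}). So let $c=1$, and move the
index $0$ between the two blocks. Then $A=\diag(G_1,I)\diag(I,G_2)$, where
$G_2=A(1;M)$ and $G_1$ is the same matrix with the index $0$ placed last. Put
$\alpha_0:=\alpha\cap\{0\}$. The Cauchy--Binet sum has at most one nonzero term:
\begin{equation}\label{CB}
A[\alpha,\beta]=G_1[\alpha_1\cup\alpha_0,\ \beta_1\cup\gamma]\;
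G_2[\gamma\cup\alpha_2,\ \beta_0\cup\beta_2].
\end{equation}
Here $\gamma\subseteq\{0\}$ has size $\#\alpha_0+\#\alpha_1-\#\beta_1$, and
$A[\alpha,\beta]=0$ if there is no such $\gamma$.

Let $(\alpha,\beta)$ have dispersal at most $d$, and suppose that
$A[\alpha,\beta]A[\beta,\alpha]\neq0$. Let $\gamma'$ be the set that occurs for
$A[\beta,\alpha]$. Then $\#\gamma+\#\gamma'=\#\alpha_0+\#\beta_0$, so
$(\gamma,\gamma')$ is $(\alpha_0,\beta_0)$ or $(\beta_0,\alpha_0)$. In the first
case, the two $G_1$-factors form a product (\ref{ad1}) with $s,s'\in\{0,1\}$,
and the two $G_2$-factors form a product (\ref{ss}) of dispersal at most $d$.
In the second case the roles of $G_1$ and $G_2$ are exchanged. So $A$ is
$d$-sign-symmetric.

Now let $0\notin\alpha\cup\beta$ and $\#\alpha_1>\#\beta_1$. By (\ref{CB}),
$T[\alpha,\beta]=0$ unless $\#\alpha_1=\#\beta_1+1$. In that case
$$T[\alpha,\beta]=G_1[\alpha_1,\beta_10]\,G_2[\alpha_20,\beta_2],\qquad
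A[\beta0,\alpha0]=G_1[\beta_10,\alpha_1]\,G_2[\beta_2,\alpha_20],$$
so these two minors have a nonnegative product. Moving row $0$ and column $0$
back to the front shows that
$A[\beta0,\alpha0]=(-1)^{\#\alpha_1+\#\beta_1}S[\beta,\alpha]=-S[\beta,\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disp}(a)]
Adjoining an identity block preserves all the properties involved. So, by
Theorem~\ref{main}, it suffices to treat $d\geq2$ and $n=160d+1$. For $a>2$ let
$$N:=\begin{pmatrix}a&-1\\1-a^2&a\end{pmatrix},\qquad
M:=\diag(dN,\ldots,dN)\quad(40d\text{ blocks}),\qquad A:=A(c;M,M).$$
The matrix $N$ is an $M$-matrix with determinant $1$. For $s\in[0,1]$, the
matrix $N+sJ$ has positive principal minors and nonpositive off-diagonal
entries, which gives (\ref{ad1}). The products in (\ref{ad2}) equal $1$ or
$(a+1)(a^2+a-1)$. So $N$ is admissible. By Lemmas~\ref{sum} and~\ref{two}, $A$
is a $d$-sign-symmetric $P$-matrix of order $160d+1$.

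Next we check that $M+J$ is an $\omega$-matrix, so that $A$ is a $\tau$-matrix
by Lemma~\ref{tau}. Put $h:=da$, $p:=d(a^2-1)$ and $b:=\sqrt{pd}$. Let
$\alpha\neq\emptyset$ contain $j$ whole blocks and $i$ further indices, and put
$l:=l((M+J)(\alpha))$. As in Lemma~\ref{tau}, $l\geq l(M(\alpha))\geq h-b$.
\begin{itemize}
\item If $j=0$, then $l=h+1$ for $i=1$, and $l=h$ for $i\geq2$.
\item If $j=1$, then the simple eigenvalue $h-b$ of $M(\alpha)$ is a pole of
$$\varphi_{M(\alpha)}(-\lambda)
=1+\frac i{h-\lambda}+\frac{2(h-\lambda)+p+d}{(h-\lambda)^2-b^2},$$
so it is not an eigenvalue of $(M+J)(\alpha)$. On $(h-b,h)$ this function
increases with $i$. It tends to $-\infty$ at the left end. Its limit at the
right end is at least $1-1/p-1/d>0$. So $l$ is its first zero in $(h-b,h)$, and
$l$ decreases as $i$ grows.
\item If $j\geq2$, then $l=h-b$, because this eigenvalue of $M(\alpha)$ has
geometric multiplicity at least $2$ and $J$ has rank one.
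\end{itemize}
Enlarging $\alpha$ either increases $j$, or keeps $j$ and increases $i$. So $l$
is monotone.

It remains to choose $a$ and $c$. As $a\to\infty$,
$$\varphi_M(day)=1+40\,\frac{a^2+2a(1+y)}{a^2y(y+2)+1}\ \longrightarrow\
f(y):=1+\frac{40}{y(y+2)}$$
uniformly on the arc $y=3e^{i\theta}$, $0\leq\theta\leq\pi/2$. On this arc $f$
is positive at $\theta=0$ and has negative imaginary part elsewhere. Also
$f(3i)=-(81+80i)/39$ has argument less than $-3\pi/4$. So the continuous
argument of $yf(y)^2$ runs from $0$ to a value less than $-\pi$. For large $a$
the same is true of $y\varphi_M(day)^2$. Hence $x\varphi_M(x)^2=-c$ for some
$c>0$ and some $x$ with positive real part. By (\ref{char}), $-x\in\sigma(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disp}(b)]
Fix $\theta\in(0,\pi)$ and let $\Gamma:=\{re^{i\theta}:0\leq r\leq1\}$.
Consider the functions $x\mapsto\varphi_M(\kappa x)$ on $\Gamma$, where $M$ is
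admissible, $\kappa>0$, and $M+\kappa xI$ is invertible on $\Gamma$. Let
$\mathcal F$ be their closure in the uniform norm. We first show that
\begin{equation}\label{square}
f\in\mathcal F,\ u>0\quad\Longrightarrow\quad1+u(f^2-1)\in\mathcal F.
\end{equation}

We may assume $f(x)=\varphi_M(\kappa x)$. For small $\eta>0$, the matrix
$(M+\eta J)/(1-\eta)$ is admissible and gives a function close to $f$. Replace
$M$ by this matrix, avoiding finitely many values of $\eta$. We may then assume
that $M[\alpha,\beta]=0$ implies $(M+J)[\alpha,\beta]=0$.

Let $T$ and $S$ belong to $A(1;M,M)=A(1;S)$, and put $N_s:=S-sJ$. Then
$$N_s[\alpha,\beta]=(1+s)S[\alpha,\beta]-sT[\alpha,\beta].$$
We claim that $N_s[\alpha,\beta]N_{s'}[\beta,\alpha]\geq0$ for all small
$s,s'>0$ and all pairs of dispersal at most $d$. If $\#\alpha_1=\#\beta_1$, then
$S[\alpha,\beta]=M[\alpha_1,\beta_1]M[\alpha_2,\beta_2]$, and $T[\alpha,\beta]$
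is the corresponding product for $M+J$. So $N_s[\alpha,\beta]$ has the sign of
$S[\alpha,\beta]$, zero included, and the claim follows from (\ref{ad1}). If
$\#\alpha_1>\#\beta_1$, then $S[\alpha,\beta]=T[\beta,\alpha]=0$ by
triangularity. The product is then $-s(1+s')T[\alpha,\beta]S[\beta,\alpha]$,
which is nonnegative by Lemma~\ref{two}. The case $\#\alpha_1<\#\beta_1$ is
symmetric.

For small $s$, the matrix $N_s$ is a $P$-matrix. It satisfies (\ref{ad2})
because $S$ does, by (\ref{G}) and Lemma~\ref{two}. Hence $N_s/\delta$ is
admissible for $0<\delta<s$. Since
$$\det(N_s+\kappa xI)=\det(M+\kappa xI)^2\,\bigl(1-s(f(x)^2-1)\bigr),$$
Lemma~\ref{sum} applied to $m$ copies of $N_s/\delta$ shows that
$$1+\frac{m\delta}d\cdot\frac{f^2-1}{1-s(f^2-1)}\in\mathcal F.$$
Take $m$ so large that $\delta:=ud/m<s$, and then let $s\to0$. This proves
(\ref{square}).

The $1\times1$ matrix $(1/u)$ is admissible, so $1+u/(1+x)\in\mathcal F$ for all
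$u>0$. Suppose $1+ug\in\mathcal F$ for all $u>0$. By (\ref{square}),
$\mathcal F$ contains $1+vu^{-2}((1+ug)^2-1)$ for every $v>0$. Letting
$u\to\infty$, we see that it contains $1+vg^2$. By induction,
$1+u(1+x)^{-K}\in\mathcal F$ for all $u>0$ and all powers $K$ of $2$.

Choose $K$ with $K\theta/2>\pi+\theta$. Along $\Gamma$, the argument of the
nonvanishing function $(1+x)^{-K}$ runs from $0$ to $-K\theta/2<-\pi-\theta$.
Taking $u$ large and approximating, we find an admissible $M$ for which
$\varphi_M(\kappa x)$ does not vanish on $\Gamma$ and has argument running from
$0$ to a value less than $-\pi-\theta$. So $\kappa x\,\varphi_M(\kappa x)=-c<0$
for some $x\in\Gamma$. By (\ref{char}), the real $d$-sign-symmetric $P$-matrix
$A(c;M)$ has the eigenvalue $-\kappa x$, of argument $\theta-\pi$. Conjugation
and positive scaling give all nonreal numbers, and the positive numbers are
eigenvalues of $1\times1$ matrices.
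\end{proof}

\paragraph{Remark}
The smallest cases can be checked by hand. Let
$B_n:=35A_{n,\,6^n/35,\,1/35}$, so that
$$B_4=\begin{pmatrix}1296&1296&1296&1296\\35&36&35&35\\35&0&36&35\\35&0&0&36\end{pmatrix},
\qquad
B_5=\begin{pmatrix}7776&7776&7776&7776&7776\\35&36&35&35&35\\35&0&36&35&35\\
35&0&0&36&35\\35&0&0&0&36\end{pmatrix}.$$
These are GKK $\tau$-matrices, and
$\det(B_n+6yI)=6^n\bigl(y(y+6)^{n-1}+(6y+1)^{n-1}\bigr)$. Put $w:=y+1/y$.

For $n=5$ the bracket equals $(y+1)y^2(w^2+1319w-241)$. The last factor has a
root $w\in(0,1)$. So $B_5$ has two eigenvalues with real part $-3w<0$, namely
$-0.548\pm5.975i$ to three decimals.

For $n=4$ the bracket equals
$y^4+234y^3+216y^2+234y+1=y^2(w^2+234w+214)$. The last factor has a root
$w\in(-1,0)$. So the stable matrix $B_4$ has an eigenvalue with argument between
$\pi/3$ and $\pi/2$, and it violates (\ref{Varga}). Since $(216/6)^2<(234/4)^2$,
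it also violates Newton's inequalities. This answers Problems~5 and~5b
of~\cite{HS} in the negative.

\end{document}
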